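\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\add}{\mathrm{add}}

\begin{document}
\title{Rich Data and Frequent Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rich monitoring data is known to favor binary contracts, and an agent's freedom to revise his effort is known to favor linear ones. We determine which force prevails. A principal observes $n$ signals about a risk-averse agent who chooses from a finite action set $T$ times. For every way in which $T$ can vary with $n$, we find the rate at which her payoff approaches the first-best, under both optimal and binary contracts. The rates are governed by R\'enyi divergences and have a sharp threshold: Binary contracts attain the optimal rate if and only if $T$ is asymptotically at most a critical multiple of $n/\ln n$. Contracts that add up a score across periods always attain it. When actions are frequent enough, they are optimal up to a factor $1+o(1)$, and every contract that does as well is approximately additive. For $T=n$, this gives an asymptotic version of Holmstr\"om and Milgrom's linearity theorem for general risk preferences. Withholding performance feedback improves none of these results.
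\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

Two arguments for simple incentive pay point to very different contracts. Holmstr\"om and Milgrom (1987) argue that an agent who can keep revising his effort will game any nonlinear scheme, so that pay should be linear in performance. Frick, Iijima, and Ishii (2023, henceforth FII) show that a principal with many signals should use a pass--fail contract with two wage levels. Its loss relative to the first-best vanishes at the best possible exponential rate, while the loss of a linear contract vanishes only polynomially.

Many jobs have both features, and neither result says what to do then. The linearity theorem requires exponential utility and one signal per action. FII hold the number of action choices fixed as data accumulates, and they leave frequent adjustments as an open problem. It is thus unclear whether binary contracts are a general consequence of rich data or a consequence of the agent's inflexibility.

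This paper settles the question in FII's model. The agent acts $T$ times, each action generates $m$ signals, and he is paid once on the basis of all $n=mT$ signals. We let $n\to\infty$ with no restriction on how $n$ is split between $m$ and $T$. The principal may use any history-dependent contract and may let the agent shirk after some histories.

Our main result (Theorem~\ref{thm:main}) gives the optimal convergence rate. If the agent can either work or shirk, the smallest attainable loss $L$ satisfies
\[
-\ln L\ \sim\ \inf_{0<s\le 1}\Big\{mD_{1+s}+\frac{\ln T}{s}\Big\},
\]
where $D_{1+s}$ is the R\'enyi divergence of order $1+s$ between the two signal distributions. One simple class always attains this rate: \emph{additive} contracts, which score each period separately and pay the total, subject to the wage floor. The theorem also gives the rate of the best binary contract.

The comparison turns on the limit $\beta$ of $(T\ln n)/n$, which we call the agent's \emph{flexibility}. Binary contracts attain the optimal rate if and only if $\beta$ is at most a positive, finite threshold (Corollary~\ref{cor:threshold}). So FII's conclusion survives a number of adjustments that is almost proportional to the number of signals. Past the threshold it fails. At $T=n$, binary contracts lose $n^{-1/2+o(1)}$, while the optimal loss is of order $1/n$.

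For high flexibility, Theorem~\ref{thm:exact} goes beyond rates. It identifies the loss up to a factor $1+o(1)$, shows that additive contracts attain it, and shows that every contract attaining it is approximately additive. At $T=n$, additive contracts are linear. Linear pay is therefore asymptotically optimal, and essentially uniquely so, despite wealth effects and limited liability.

In the work--shirk case, three familiar forms of pay thus emerge as flexibility rises. First comes \emph{dismissal}: A single very bad review triggers the lowest wage. Next come \emph{fines}: Pay is almost always flat, and bad reviews trigger small deductions. Last come \emph{piece rates}: Pay responds to routine fluctuations and is approximately normal. The boundaries between these regimes depend on the monitoring technology but not on the agent's risk preferences.

Section~\ref{sec:discussion} shows that hiding the signals from the agent improves neither the rates nor the constant. It also carries the formulas for the optimal loss over to discounted repeated agency, with patience and monitoring precision varying together.

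\subsection{Related Literature}

We take the model, the convergence rate criterion, and the use of likelihood ratio tests from FII. Their rate for fixed $T$ is the low-flexibility endpoint of Theorem~\ref{thm:main}. Their other open problem, a continuum of actions, is studied by Liu, Wang, Ma, and Li (2025). In a one-shot model, these authors obtain losses of order $1/n$ for linear contracts and $(n\ln n)^{-1/2}$ for binary contracts.

Hellwig and Schmidt (2002) give discrete-time foundations for Holmstr\"om and Milgrom (1987), maintaining exponential utility. Other foundations for linearity rest on noise that precedes the action (Edmans and Gabaix, 2011) or on uncertainty about the action set (Carroll, 2015). Ours is asymptotic and needs neither. With a risk-neutral agent and many simultaneous tasks, all-or-nothing and cutoff contracts are optimal (Laux, 2001; Bond and Gomes, 2009).

Radner (1985) shows that long relationships approach the first-best. Convergence rates for a fixed monitoring technology are studied by H\"orner and Takahashi (2016) and by Sugaya and Wolitzky (2025), who show that withholding feedback does not change the power of $1-\delta$ in the loss. Sugaya and Wolitzky (2023) bound incentives by the $\chi^2$-divergence, using the orthogonality of likelihood ratio increments across periods. Our lower bound starts from their idea, which corresponds to $s=1$ above. Other values of $s$ are needed when monitoring is precise. The link between agency costs and the least variance that provides one-period incentives appears in Sannikov (2008) and Sadzik and Stacchetti (2015). Theorem~\ref{thm:exact} establishes this link when the precision of monitoring grows too.

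The statistical ingredients are classical. R\'enyi divergences describe the tradeoff between testing errors (Csisz\'ar, 1995). Our thresholds parallel those at which the law of large numbers and the central limit theorem break down for sums of random exponentials (Ben Arous, Bogachev, and Molchanov, 2005).

\section{Model}\label{sec:model}

\noindent{\bf Environment.} In each period $t=1,\dots,T$, an agent (``he'') privately chooses $a_t$ from a finite set $A$. This generates a batch $y_t\in X^m$ of $m$ independent signals with distribution $\mu_{a_t}$, where $X$ is a Borel subset of a Euclidean space. The agent and a principal (``she'') both see $y_t$. A strategy for the agent maps past batches to actions.

The distributions $\mu_a$ are distinct and mutually absolutely continuous, and $\int(d\mu_{a'}/d\mu_a)^\alpha d\mu_a<\infty$ for all $a,a'$ and $\alpha>0$. We write $\bP_a$ and $\bE_a$ for the law and expectation of one batch under action $a$.

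\medskip\noindent{\bf Payoffs.} At the end, the principal pays a wage $w\ge\underline w$. Her payoff is $\frac1T\sum_tg(a_t)-w$. The agent's payoff is $u(w)-\frac1T\sum_tc(a_t)$, and his outside option is $0$. Let $h:=u^{-1}$. For a target action $a^*$, write
\[
c^*:=c(a^*),\quad w^*:=h(c^*),\quad \lambda:=h'(c^*),\quad H:=h''(c^*),\quad \Delta_a:=c^*-c(a).
\]
Let $A^-:=\{a:\Delta_a>0\}$ be the set of cheaper actions. A subscript $*$ stands for $a^*$.

\begin{assume}\label{asp}\
\begin{enumerate}
\item $u$ is $C^2$ on $[\underline w,\infty)$, with $u'>0$, $u''<0$, and $\lim_{w\to\infty}u'(w)=0$.
\item $c(A)$ lies in the interior of the range of $u$.
\item $A^-\ne\emptyset$. For each $a\ne a^*$, $\Delta_a\neq0$ and $d(a):=g(a^*)-g(a)-\lambda\Delta_a>0$.
\item $\mu_*$ is not a convex combination of the other $\mu_a$.
\end{enumerate}
\end{assume}

The inequality $d(a)>0$ is the strict form of the first-order condition for $a^*$ to be efficient. It makes the first-best payoff equal to $g(a^*)-w^*$. The remaining conditions are taken from FII, who use the last one in their analysis of linear contracts.

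\medskip\noindent{\bf Second-best problem.} A contract specifies the wage as a function of $(y_1,\dots,y_T)$ and possibly a final lottery.\footnote{The lottery plays a role only in Lemma~\ref{lem:binary}. Allowing it strengthens our negative results on binary contracts.} The principal chooses a contract and a strategy. The strategy must be optimal for the agent (IC) and give him a nonnegative expected payoff (IR). The \emph{loss} of such a pair is $g(a^*)-w^*$ minus her expected payoff, and $L^\SB$ is the infimum of the loss.

A contract is \emph{binary} if it has at most two wage levels. It is \emph{additive} if
\[
w=\max\Big\{\underline w,\ \sum_{t=1}^Tb(y_t)\Big\}\quad\text{for some }b:X^m\to\mathbb R.
\]
It is \emph{linear} if $w=\max\{\underline w,\sum_{i=1}^nb(x_i)\}$ for some $b:X\to\mathbb R$, where $x_1,\dots,x_n$ are the individual signals. Let $L^\bin$, $L^\add$, and $L^\lin$ be the infima of the loss over these classes.

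\medskip\noindent{\bf Convergence rate analysis.} All limits are along an arbitrary sequence of pairs $(m,T)$ with $n=mT\to\infty$. The sequence has \emph{flexibility} $\beta\in[0,\infty]$ if
\[
\frac{\ln T}{m}\to\beta,\qquad\text{or equivalently,}\qquad\frac{T\ln n}{n}\to\beta.
\]
A fixed $T$ gives $\beta=0$, and $T=n$ gives $\beta=\infty$. A class of contracts with loss $L$ is \emph{rate-optimal} if $\ln L/\ln L^\SB\to1$.

\section{Analysis}
\subsection{Convergence Rates}

\noindent{\bf Optimal and binary contracts.} For $\alpha>1$, the R\'enyi divergence of $\mu_a$ from $\mu_*$ is
\[
D_\alpha(a):=\frac1{\alpha-1}\ln\int\Big(\frac{d\mu_a}{d\mu_*}\Big)^\alpha d\mu_*.
\]
As $\alpha\downarrow1$, it decreases to the Kullback--Leibler divergence $D_1(a)$. For $s>0$, let
\[
R_a(s):=mD_{1+s}(a)+\frac{\ln T}{s}.
\]

\begin{thm}\label{thm:main}
Define
\[
R:=\min_{a\in A^-}\ \inf_{0<s\le1}R_a(s),\qquad
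R^\bin:=\min_{a\in A^-}\ \max\Big\{\inf_{s>0}R_a(s),\ \frac12\inf_{0<s\le1}R_a(s)\Big\}.
\]
Along every sequence with $n\to\infty$,
\[
L^\SB=e^{-(1+o(1))R},\qquad L^\add=e^{-(1+o(1))R},\qquad L^\bin=e^{-(1+o(1))R^\bin}.
\]
\end{thm}

For fixed $T$, both exponents are $m\min_{a\in A^-}D_1(a)+o(m)$, as in FII. For $T=n$, we get $R\sim\ln n$ and $R^\bin\sim\frac12\ln n$. Under finite flexibility $\beta$, the ratio $R/m$ converges to
\[
\rho(\beta):=\min_{a\in A^-}\rho_a(\beta),\qquad\text{where }\rho_a(\beta):=\inf_{0<s\le1}\{D_{1+s}(a)+\beta/s\}.
\]
The last infimum is attained at $s=1$ exactly when $\beta$ is at least
\[
\beta_a:=\frac{d}{d\alpha}D_\alpha(a)\Big|_{\alpha=2}\in(0,\infty).
\]

\medskip\noindent{\bf A sharp threshold.} Linear contracts cannot take advantage of an inflexible agent. FII show this for $T=1$. The next result allows for any $T$, a binding wage floor, and on-path shirking.

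\begin{prop}\label{prop:linear}
$L^\lin\ge n^{-1-o(1)}$. If $T\to\infty$, then $L^\lin=O(1/n)$.
\end{prop}

\begin{cor}\label{cor:threshold}
There are thresholds $0<\beta^\bin<\beta^\lin<\infty$, which depend only on $\mu_*$ and $(\mu_a)_{a\in A^-}$, such that under flexibility $\beta$:
\begin{enumerate}
\item Binary contracts are rate-optimal if and only if $\beta\le\beta^\bin$.
\item Linear contracts are rate-optimal if and only if $\beta=\infty$.
\item For large $n$, $L^\bin<L^\lin$ if $\beta<\beta^\lin$, and $L^\bin>L^\lin$ if $\beta>\beta^\lin$.
\end{enumerate}
If $A^-=\{a\}$, then $\beta^\bin=\beta_a$.
\end{cor}

On the whole range $\beta^\bin<\beta<\infty$, additive contracts therefore converge strictly faster than both binary and linear contracts.

\medskip\noindent{\bf Exact losses and the shape of optimal contracts.} Consider the least variance with which one period's incentives can be provided:
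\begin{equation}\label{eq:sigma}
\sigma_m^2:=\min_{b\in L^2(\bP_*)}\bE_*[b^2]\quad\text{subject to}\quad\bE_*[b]-\bE_a[b]\ge\Delta_a\ \text{ for all }a\neq a^*.
\end{equation}
Let $b_m$ be the unique solution. Let $D:=\min_{a\in A^-}D_2(a)$, and let $A_2\subseteq A^-$ be the set of minimizers. Let $\beta^*\in(0,\infty)$ be the smallest $\beta$ with $\rho(\beta)=D+\beta$. If $A^-=\{a\}$, then $\beta^*=\beta^\bin=\beta_a$.

\begin{thm}\label{thm:exact}
Suppose flexibility is $\beta\in(\beta^*,\infty]$.
\begin{enumerate}
\item We have $L^\SB\sim L^\add\sim H\sigma_m^2/(2T)$. If $m\to\infty$, then $\sigma_m^2\sim e^{-mD}\sum_{a\in A_2}\Delta_a^2$.
\item Take any IC and IR contracts and strategies with loss $(1+o(1))L^\SB$. The expected number of periods with $a_t\ne a^*$ tends to $0$, and
\[
\bE\min\Big\{1,\Big(w-w^*-\frac\lambda T\sum_{t:\,a_t=a^*}b_m(y_t)\Big)^2\Big\}=o(L^\SB).
\]
\end{enumerate}
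In particular, if $T=n$, then $L^\lin\sim L^\SB\sim H\sigma_1^2/(2n)$.
\end{thm}

The additive term in part 2 has variance of order $L^\SB$, so the approximation error is negligible relative to it. When $T=n$, the gain from moving beyond linear contracts is smaller than the gain from increasing $n$ by any fixed percentage.

\begin{rem}[Fines vs.\ piece rates]\label{rem:clt}
Let $A=\{a,a^*\}$ and $\hat\beta:=2\beta_a+D_2(a)$. Under the contracts in part 2, consider the normalized wage $\sqrt T(w-w^*)/(\lambda\sigma_m)$. If $\beta_a<\beta<\hat\beta$, it tends to $0$ in probability, so incentives come from rare deductions. If $\beta>\hat\beta$, it is asymptotically standard normal.
\end{rem}

\begin{ex}[Gaussian signals]
Let $A=\{0,1\}$, $a^*=1$, and $\mu_a=\mathcal N(a,1)$. Then $D_\alpha(0)=\alpha/2$, so
\[
R=\begin{cases}\frac m2+\sqrt{2m\ln T}&\text{if }m\ge2\ln T,\\ m+\ln T&\text{if }m\le2\ln T,\end{cases}
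\qquad R^\bin=\frac m2+\max\Big\{\sqrt{2m\ln T},\frac{\ln T}2\Big\}.
\]
Here $\beta^\bin=\beta^*=\frac12$, $\hat\beta=2$, and $\beta^\lin=\frac32+\sqrt2$. Binary contracts are rate-optimal up to $T\sim n/(2\ln n)$. For higher flexibility, $L^\SB\sim H\Delta_0^2/(2T(e^m-1))$.
\end{ex}

\subsection{Proof Sketch of Theorems~\ref{thm:main} and~\ref{thm:exact}}

We explain the logic informally for $A=\{a,a^*\}$. Complete proofs are in the Appendix. Let $\ell_a:=d\bP_a/d\bP_*$ be the likelihood ratio of a batch.

{\bf Step 1: Flags and fines.} Suppose the principal flags a period when $\ell_a(y_t)$ exceeds a cutoff, and deducts $f$ units of utility for each flag. Let $p$ and $q$ be the probabilities of a flag under $a^*$ and $a$. Shirking once saves $\Delta_a/T$, so IC requires $fq\approx\Delta_a/T$. The risk premium is of order $Tpf^2$, hence of order $p/(Tq^2)$. On the exponential scale, the smallest value of $p/q^2$ is $e^{-mD_2(a)}$, and it is reached when $q\approx e^{-m\beta_a}$. The ideal fine is therefore $f\approx e^{m\beta_a}/T$.

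{\bf Step 2: The wage floor.} If $\beta>\beta_a$, the ideal fine is small, and the principal can levy it period by period. If $\beta<\beta_a$, it is too large to collect. She then uses the largest feasible fine, which makes the contract binary, and picks the cutoff so that $q\approx1/T$. For $\beta>0$, this test is even more lenient than FII's: An agent who shirks in one period almost always passes.

{\bf Step 3: No contract does better.} Summing the IC constraints for one-period deviations shows that the agent's realized payoff must covary negatively with the martingale $\sum_{t:a_t=a^*}(\ell_a(y_t)-1)$. Small payoff variations cost the principal a quadratic amount, and large penalties are infeasible. By convex duality, the loss is thus controlled by a function of this martingale that is quadratic near zero and linear in the upper tail. Such a function is dominated by every power $1+s\in(1,2]$, and each power gives the bound $e^{-R_a(s)}$. Under high flexibility only the quadratic part matters, which gives Theorem~\ref{thm:exact}.

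{\bf Step 4: Binary contracts.} The gap between two wage levels must deter shirking in all periods at once, so it cannot vanish. A small fine can then only be imitated by a small chance of a large one, and its cost is linear rather than quadratic in its size. The principal can pay this cost for each flag, which gives the first term of $R^\bin$. Or she can forgive the expected number of flags and pay it only on their fluctuations, which gives the second.

\subsection{Ranking over Monitoring Technologies}

Under finite flexibility $\beta$, Theorem~\ref{thm:main} implies that a technology with higher $\rho(\beta)$ is strictly better for large $n$. This holds for all preferences satisfying Assumption~\ref{asp} with the same $a^*$ and $A^-$. At $\beta=0$, the ranking is FII's Kullback--Leibler ranking. For large $\beta$, it is the ranking by $D_2$. The two can disagree.

\begin{ex}[Routine reviews vs.\ rare evidence]
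Take two actions and two signals. Under $\mu$, the bad signal has probability $0.2$ if the agent works and $0.8$ if he shirks. Under $\mu'$, these probabilities are $0.001$ and $0.1$. Then $(D_1,D_2)\approx(0.83,1.18)$ for $\mu$ and $(0.37,2.38)$ for $\mu'$. For fixed $T$, the loss is exponentially smaller under $\mu$. For $T=n$, it is asymptotically about $4.4$ times larger under $\mu$. With a flexible agent, little is at stake in each period, so rare but strong evidence can be fined heavily enough to deter shirking.
\end{ex}

\section{Discussion}\label{sec:discussion}

\subsection{Withholding Feedback}

The usual intuition for linear pay is that the agent sees how he is doing and reacts. One might expect the principal to do much better by hiding the data. Suppose she alone observes the batches. She commits to any rule, possibly random, for sending messages and recommendations between periods and for setting the wage.

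\begin{prop}\label{prop:feedback}
When the principal controls feedback, the formulas for $L^\SB$ and $L^\bin$ in Theorems~\ref{thm:main} and~\ref{thm:exact} continue to hold.
\end{prop}

At $T=n$, a linear contract with full transparency is thus asymptotically as good as any system of secret reviews. What makes it optimal is that the agent can shirk on a small part of the job, whether or not he knows his record.

\subsection{Discounted Repeated Agency}

Now let the horizon be infinite, with common discount factor $\delta$ and weights $\omega_t:=(1-\delta)\delta^{t-1}$. The principal commits to a wage $w_t\ge\underline w$ after each batch. Payoffs are $\sum_t\omega_t(g(a_t)-w_t)$ and $\sum_t\omega_t(u(w_t)-c(a_t))$, and IR is imposed ex ante.

\begin{thm}\label{thm:discount}
Let $T:=1/(1-\delta)$, and take any sequence of pairs $(m,\delta)$ with $\delta\to1$. Then $L^\SB=e^{-(1+o(1))R}$. Under flexibility $\beta>\beta^*$,
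\[
L^\SB\sim(1-\delta)H\sigma_m^2/2.
\]
Both statements hold with public signals, and also when the principal controls feedback.
\end{thm}

For a fixed technology, the ratio of the losses with and without control over feedback therefore tends to $1$. This is sharper than equality of their power orders.

\subsection{Concluding Remarks}

Binary and linear pay are two ends of a single rule: Score each period, add up the scores, and respect the wage floor. The rule is binary when the ideal penalty for one bad review exceeds what the agent can pay. This happens once each action generates more than a critical multiple of $\ln T$ signals.

Two limitations remain. We treat finite action sets, and for $\beta\le\beta^*$ we determine only the logarithm of the loss to first order. In that range, our results leave room for feedback and nonadditive pay to matter at lower order.

\appendix
\section{Appendix}

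\subsection{Preliminaries}

Passing to subsequences, we may assume that the flexibility $\beta$ exists and that $m$ is constant or tends to infinity. If $\beta<\infty$, then $m\to\infty$. If $\beta>0$, then $T\to\infty$. The letter $K$ denotes positive constants that may change from line to line but do not depend on $(m,T)$. Let $\underline a$ be a cheapest action, and set
\[
\Delta:=\Delta_{\underline a},\qquad\underline v:=u(\underline w),\qquad k:=c(\underline a)-\underline v>0,\qquad d(a^*):=0,\qquad\ell_a:=d\bP_a/d\bP_*.
\]

\subsubsection{Statistical Preliminaries}

Let $Z_t=\xi_1+\dots+\xi_t$ be a mean-zero martingale. By von Bahr and Esseen (1965),
\begin{equation}\label{eq:vbe}
\bE|Z_T|^p\le2\sum_t\bE|\xi_t|^p\qquad(1\le p\le2).
\end{equation}
Suppose $|\xi_t|\le M$ and the conditional variances sum to at most $V$. The Rosenthal and Doob inequalities (Hall and Heyde, 1980, Theorems 2.12 and 2.2) then give
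\begin{equation}\label{eq:ros}
\bE\max_{t\le T}|Z_t|^p\le K_p\,(V^{p/2}+M^{p-2}V)\qquad(p\ge2).
\end{equation}

For $a\in A^-$, let $\Lambda_a(s):=sD_{1+s}(a)$. This is the cumulant generating function of $\ln(d\mu_a/d\mu_*)$ under $\mu_a$. It is smooth and strictly convex, with $\Lambda_a'(0)=D_1(a)>0$. Note that
\begin{equation}\label{eq:moment}
T\,\bE_*[\ell_a^{1+s}]=e^{sR_a(s)}.
\end{equation}
The function $J_a(s):=s\Lambda_a'(s)-\Lambda_a(s)$ increases strictly on $[0,\infty)$, with $J_a(0)=0$ and $J_a(1)=\beta_a$. Define $\tilde\rho_a(\beta):=\inf_{s>0}\{D_{1+s}(a)+\beta/s\}$. The expression in braces has $s$-derivative $(J_a(s)-\beta)/s^2$. It equals $\Lambda_a'(s)$ if $J_a(s)=\beta$, and it has the same limit as $\Lambda_a'(s)$ when $s\to\infty$. Also, $\Lambda_a'-J_a$ has derivative $(1-s)\Lambda_a''(s)$ and equals $D_2(a)$ at $s=1$. Hence, for $0<\beta<\infty$,
\begin{equation}\label{eq:rho}
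\begin{split}
\rho_a(\beta)&=\beta+\sup\{\Lambda_a'(s)-J_a(s):0<s\le1,\ J_a(s)<\beta\},\\
\tilde\rho_a(\beta)&=\sup\{\Lambda_a'(s):s>0,\ J_a(s)<\beta\}.
\end{split}
\end{equation}
Moreover, $\tilde\rho_a=\rho_a$ on $[0,\beta_a]$, and $\tilde\rho_a<\rho_a$ on $(\beta_a,\infty)$. The function $\rho_a(\beta)-\beta$ increases strictly from $D_1(a)$ to $D_2(a)$ on $[0,\beta_a]$ and is constant afterwards. In particular, $\beta^*$ is positive and finite.

As infima of increasing affine functions, $\rho_a$ and $\tilde\rho_a$ are concave and continuous on $[0,\infty)$. So if $\beta<\infty$,
\[
R/m\to\rho(\beta),\qquad R^\bin/m\to\rho^\bin(\beta):=\min_{a\in A^-}\max\{\tilde\rho_a(\beta),\rho_a(\beta)/2\}.
\]
If $\beta=\infty$, then $R/\ln T\to1$ and $R^\bin/\ln T\to\frac12$.

For $s>0$, define the flag $F_{a,s}:=\{\ell_a\ge e^{m\Lambda_a'(s)}\}$. As $m\to\infty$, Cram\'er's theorem (Dembo and Zeitouni, 1998, Theorem 2.2.3) and the definition of the flag give
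\begin{equation}\label{eq:flag}
\bP_a(F_{a,s})=e^{-mJ_a(s)+o(m)},\qquad\bP_*(F_{a,s})\le e^{-m\Lambda_a'(s)}\,\bP_a(F_{a,s}).
\end{equation}
For $\beta=0$, we use $F^0_{a,\eta}:=\{\ell_a\ge e^{m(D_1(a)-\eta)}\}$ with $\eta>0$ small. It satisfies $\bP_a(F^0_{a,\eta})\to1$ and $\bP_*(F^0_{a,\eta})\le e^{-m(D_1(a)-\eta)}$.

\subsubsection{A Dual Bound on the Loss}

Fix an IC and IR contract and strategy with finite loss $L$, and let $\bE$ be the induced expectation. Define
\[
v:=u(w),\quad C:=\frac1T\sum_t\Delta_{a_t},\quad U:=v-c^*+C,\quad\bar d:=\frac1T\sum_td(a_t),
\]
and $B(v):=h(v)-w^*-\lambda(v-c^*)\ge0$. Here $U$ is the agent's realized payoff. Substituting the definitions gives
\begin{equation}\label{eq:identity}
L=\bE[B(v)]+\bE[\bar d]+\lambda\bE[U].
\end{equation}
All three terms are nonnegative. Both $|C|$ and the fraction of periods with $a_t\neq a^*$ are at most $K\bar d$.

For a function $f$ of a batch, let
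\[
Z[f]:=\sum_t\one\{a_t=a^*\}\,(f(y_t)-\bE_*f).
\]
This is a sum of martingale differences. Next, let
\[
\Psi(z):=\sup_v\{-z(v-c^*)-B(v)\}+\max_{a\in A}\{-z\Delta_a-d(a)\},
\]
where $v$ ranges over feasible utilities. The function $\Psi$ is convex, and it is finite because $u'\to0$. Near $z=0$, the second term vanishes and the first is $(1+o(1))z^2/(2H)$. For $z\ge0$, we have $\Psi(z)\le Kz$ because $v\ge\underline v$. Thus, for each fixed $z_0$,
\begin{equation}\label{eq:psi}
\Psi(z)\le K\min\{|z|,z^2\}\quad\text{for all }z\ge-z_0.
\end{equation}

\begin{lem}\label{lem:dual}
Take $\kappa_a\ge0$ for $a\ne a^*$, with $\Gamma:=\sum_a\kappa_a\Delta_a\ge0$. Let $Z:=Z[\sum_a\kappa_a\ell_a]$. Then
\begin{equation}\label{eq:cov}
-\bE[UZ]\ge\Gamma(1-KL).
\end{equation}
Moreover, $\Pi:=B(v)+\bar d+ZU+\Psi(Z)$ is nonnegative, and
\begin{equation}\label{eq:dual}
0\le\bE[\Pi]\le(1+K\Gamma)L-\Gamma+\bE[\Psi(Z)].
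\end{equation}
\end{lem}

\begin{proof}
Fix $t$ and $a$. Consider the deviation that plays $a$ in period $t$ whenever $a^*$ is prescribed, and then continues as if the prescription had been followed. Under it, the joint law of prescribed actions, batches, and the wage has density $1+\xi$ with respect to the original law, where $\xi:=\one\{a_t=a^*\}(\ell_a(y_t)-1)$. The deviation saves $\Delta_a/T$ when $a_t=a^*$. So IC gives
\[
\bE[U\xi]+\bP(a_t=a^*)\Delta_a/T\le0.
\]
The expectation is well defined, as $U$ is integrable and bounded below. Multiply by $\kappa_a$ and sum over $a$ and $t$. Since $\frac1T\sum_t\bP(a_t=a^*)\ge1-KL$, this gives (\ref{eq:cov}).

By the definition of $\Psi$, we have $\Psi(Z)\ge-Z(v-c^*+\Delta_{a_t})-B(v)-d(a_t)$ for each $t$. Averaging over $t$ gives $\Pi\ge0$. Then (\ref{eq:dual}) follows from (\ref{eq:identity}) and (\ref{eq:cov}).
\end{proof}

\subsubsection{Three Contracts}

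\begin{lem}[Dismissal]\label{lem:dismiss}
Suppose the sets $F\subseteq X^m$ satisfy $T\bP_*(F)\to0$ and $\bP_a(F)\ge\Delta/(\Delta+Tk/2)$ for all $a\in A^-$. For large $n$, some contract that is both binary and additive has loss at most $KT\bP_*(F)$.
\end{lem}

\begin{proof}
Let $p:=\bP_*(F)$, and define $v^+$ by $(1-Tp)v^++Tp\,\underline v=c^*$. Pay $w^+:=h(v^+)$ if no batch is in $F$, and $\underline w$ otherwise. This contract is additive, with $b=w^+/T-(w^+-\underline w)\one_F$. Recommend $a^*$ until the first flag and $\underline a$ afterwards. From any unflagged history, expected wage utility is at least $c^*$, so IR holds.

After a flag, the wage is fixed and $\underline a$ is optimal. Let $G_t$ be the difference between the unflagged and flagged continuation payoffs at the end of period $t$. Then
\[
K\ge G_t\ge c^*-\underline v-(T-t)\Delta/T\ge k+\Delta/T.
\]
The gain from a one-shot deviation to $a$, multiplied by $T$, is $\Delta_a-T\bP_a(F)G_t+TpG_t$. If $\Delta_a<0$, this is negative for large $n$. The same holds for $a\in A^-$, because
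\[
T\bP_a(F)G_t\ge\Delta\frac{\Delta+Tk}{\Delta+Tk/2}\ge\Delta\frac{\Delta+k}{\Delta+k/2}>\Delta.
\]
So IC holds. The loss is at most $w^+-w^*+KTp\le KTp$.
\end{proof}

Call a sequence of functions $\phi:X^m\to[0,\infty)$ a sequence of \emph{small fines} if
\[
\bar\phi:=\sup\phi\to0,\qquad T\bE_*\phi=O(1),\qquad\liminf\,T(\bE_a\phi-\bE_*\phi)>\Delta_a\ \text{ for all }a\ne a^*.
\]
Write $S_t:=\sum_{j\le t}(\phi(y_j)-\bE_*\phi)$ and $V_\phi:=T\,\Var_*(\phi)$. Note that $V_\phi\le\bar\phi\,T\bE_*\phi\to0$. If the agent always plays $a^*$, then (\ref{eq:ros}) gives
\begin{equation}\label{eq:fourth}
\bE\max_{t\le T}S_t^4=o(V_\phi).
\end{equation}

\begin{lem}[Additive fines]\label{lem:additive}
For any small fines $\phi$ and any $\vartheta>0$, consider the additive contract
\[
w=\max\{\underline w,\ w^*+\pi-\lambda S_T\},\qquad\pi:=(H/2+\vartheta)V_\phi.
\]
For large $n$, it satisfies IR under a best response of the agent, with loss at most $\pi+o(V_\phi)$.
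\end{lem}

\begin{proof}
Let $f(S):=u(\max\{\underline w,w^*+\pi-\lambda S\})-c^*$. This function is $K$-Lipschitz, and $f'(S)\to-1$ as $(S,\pi)\to0$. By concavity of $u$,
\[
f(S)\le\max\{-k-\Delta,\ \pi/\lambda-S\}.
\]
Given $S_t=S$, the agent maximizes $\bE[f(S_T)+C']$, where $C':=\sum_{j>t}\Delta_{a_j}/T$. Let $W_t(S)$ be his value. Fix a strategy that is optimal at every state, obtained by backward induction. Let $\varepsilon>0$ be small.

\emph{Step 1: From any state with $|S_t|\le2\varepsilon$, we have $\bE\min\{1,|S_T|\}\le K\varepsilon+o(1)$.} The bound is uniform over such states, and $K$ does not depend on $\varepsilon$.

Write $S_T=S_t+Q+M$, where
\[
Q:=\sum_{j>t}(\bE_{a_j}\phi-\bE_*\phi),\qquad M:=\sum_{j>t}(\phi(y_j)-\bE_{a_j}\phi).
\]
Let $x_a:=T(\bE_a\phi-\bE_*\phi)$. For $\eta\in(0,\frac12)$, the map $x\mapsto x-2\eta|x|$ is increasing. So for a small fixed $\eta$ and large $n$, we have $\Delta_a\le x_a-2\eta|x_a|$ for all $a$. Summing over periods gives $C'\le Q-2\eta|Q|$. Also, $C'\le\Delta$.

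Let $\theta:=\bar\phi^{-1/2}\to\infty$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\bE_a\exp(\pm\theta(\phi-\bE_a\phi))\le\exp(\theta^2\bar\phi\,\bE_a\phi)=\exp(\bE_a\phi).
\]
Iterating and using $\sum_{j>t}\bE_{a_j}\phi\le Q+K$, we get $\bE\exp(\theta|M|-|Q|)\le K$. Hence, once $\theta\eta\ge1$, the variable $Y:=(|M|-\eta|Q|)^+$ satisfies $\bE Y\le K/\theta=o(1)$. The bounds on $f$ and $C'$ give
\[
f(S_T)+C'\le\pi/\lambda+2\varepsilon+Y-\min\{k,\eta|Q|\}.
\]
Always playing $a^*$ yields at least $-K(2\varepsilon+\sqrt{V_\phi})$. By optimality, $\bE\min\{k,\eta|Q|\}\le K\varepsilon+o(1)$. The claim follows from $|S_T|\le2\varepsilon+2|Q|+Y$.

\emph{Step 2: For small $\varepsilon$ and large $n$, the agent plays $a_t=a^*$ whenever $|S_{t-1}|\le\varepsilon$.}

By the definition of small fines, there is $\eta'>0$ such that, for large $n$ and all $a\ne a^*$,
\begin{equation}\label{eq:slack}
\bE_a\phi-\bE_*\phi-\eta'(\bE_a\phi+\bE_*\phi)>\Delta_a/T.
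\end{equation}
Take $S,S'\in[-2\varepsilon,2\varepsilon]$. At $S'$, the agent can use the map from future batches to actions that is optimal at $S$. So, with the expectation taken from state $S$,
\[
W_t(S')-W_t(S)\ge\bE[f(S_T+S'-S)-f(S_T)]\ge S-S'-\eta'|S-S'|.
\]
The second inequality holds for small $\varepsilon$ and large $n$. Indeed, $f$ is Lipschitz, $f'$ is close to $-1$ near $0$, and by Step 1, $S_T$ is near $0$ with probability close to $1$.

Now let $S$ and $S'$ be the states reached from $S_{t-1}$ by independent batches drawn from $\bP_a$ and $\bP_*$, respectively. Both lie in $[-2\varepsilon,2\varepsilon]$. Taking expectations, the advantage of $a^*$ in continuation value is at least the left side of (\ref{eq:slack}). So $a^*$ is strictly better than $a$.

\emph{Step 3: IR and the loss.} Since $u''(w^*)=-H/\lambda^3$ and $u$ is bounded below, for all real $x$,
\[
u(\max\{\underline w,w^*+x\})-c^*\ge\frac x\lambda-\frac{H+\vartheta}{2\lambda^3}x^2-Kx^4.
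\]
Put $x=\pi-\lambda S_T$. By (\ref{eq:fourth}), always playing $a^*$ yields at least $\vartheta V_\phi/(2\lambda)-o(V_\phi)>0$. So IR holds.

Let $E:=\{\max_t|S_t|\le\varepsilon\}$. By Step 2, the law of play on $E$ is the same as if the agent always played $a^*$. We compute under the latter law, so $\bP(E^c)=o(V_\phi)$ by (\ref{eq:fourth}). On $E$, the realized loss is $\pi-\lambda S_T$. Off $E$, it is at most $K$ under any strategy, because $S_T\ge-T\bE_*\phi$. Finally,
\[
|\bE[S_T\one_E]|=|\bE[S_T\one_{E^c}]|\le\sqrt{V_\phi\,\bP(E^c)}=o(V_\phi).
\]
So the loss is at most $\pi+o(V_\phi)$.
\end{proof}

\begin{lem}[Binary imitation]\label{lem:binary}
Let $\phi=\phi'+\phi''$ be small fines with $\phi',\phi''\ge0$. Let $V'':=T\bE_*[(\phi'')^2]$ and $x:=\sqrt{2V''\ln(1/V'')}$, with $x:=0$ if $V''=0$. Then $L^\bin\le K(T\bE_*\phi'+x)$ for large $n$.
\end{lem}

\begin{proof}
Define $S_t''$ from $\phi''$ in the same way as $S_t$. Let $\tau$ be the first $t$ with $S_t>k/2$ or $S''_t<-x$, and let $\tau:=T$ if there is none. Set $\zeta:=T\bE_*\phi'+2x$. Since $V''\to0$, we have $V''\le x$ and $\bE_*\phi''\le x$ for large $n$. Hence $-\zeta\le S_\tau\le k$, and
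\[
\hat v:=c^*-S_\tau-(T-\tau)\Delta/T\in[\underline v,\ c^*+\zeta].
\]
Fix $\zeta_0>0$ such that $c^*+\zeta_0$ is a feasible utility, and first suppose $\zeta\le\zeta_0$. Use the lottery to deliver expected utility $\hat v$ with the two utility levels $\underline v$ and $c^*+\zeta$. The agent's expected payoff under any strategy is
\[
\bE\Big[\sum_{t\le\tau}\Big(\frac{\Delta_{a_t}}T-\bE_{a_t}\phi+\bE_*\phi\Big)-\sum_{t>\tau}\frac{\Delta-\Delta_{a_t}}T\Big]\le0.
\]
Equality holds if he plays $a^*$ through period $\tau$ and $\underline a$ afterwards. So this strategy satisfies IC and IR, and the loss is at most $K\zeta+K\bP(\tau<T)$.

Since $\phi''\ge0$, the process $\exp(-\theta S_t''-\theta^2t\,\bE_*[(\phi'')^2]/2)$ is a supermartingale under $a^*$ for each $\theta>0$. The maximal inequality with $\theta=x/V''$ gives $\bP(\min_tS_t''<-x)\le V''$. Kolmogorov's inequality gives $\bP(\max_tS_t>k/2)\le KV_\phi\le K\zeta$. This proves the bound.

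If $\zeta>\zeta_0$, also stop when $S_t<-\zeta_0/2$, and use $c^*+\zeta_0$ as the high level. IC and IR hold as before, and the loss is at most $K\le K\zeta/\zeta_0$.
\end{proof}

We use two kinds of small fines.

\emph{Linear fines.} As $b$ ranges over bounded functions on $X$, the vectors $(\int b\,d(\mu_a-\mu_*))_{a\ne a^*}$ form a linear subspace. By Assumption~\ref{asp}.4 and separation, this subspace meets the open positive orthant. After scaling and adding a constant, we obtain a bounded $b^0\ge0$ with $\int b^0d(\mu_a-\mu_*)\ge2\Delta$ for all $a\ne a^*$. If $T\to\infty$, then $\phi^\lin(y):=\frac1{mT}\sum_{i=1}^mb^0(x_i)$ defines small fines, with
\begin{equation}\label{eq:linfine}
\sup\phi^\lin\le K/T,\qquad V_{\phi^\lin}\le K/(mT).
\end{equation}

\emph{Flag fines.} Suppose $m\to\infty$, $s>0$, and $J_a(s)<\beta$. Let $\phi_{a,s}:=2\Delta\one_{F_{a,s}}/(T\bP_a(F_{a,s}))$. Then $T\bE_a\phi_{a,s}=2\Delta$. By (\ref{eq:flag}), $\sup\phi_{a,s}\to0$ and
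\begin{equation}\label{eq:flagfine}
T\bE_*\phi_{a,s}\le2\Delta e^{-m\Lambda_a'(s)},\qquad T^2\bE_*[\phi_{a,s}^2]\le e^{-m(\Lambda_a'(s)-J_a(s))+o(m)}.
\end{equation}
A sum $\phi=\sum_{a\in A^-}\phi_{a,s_a}$ of such functions defines small fines. The constraints for actions with $\Delta_a<0$ hold because $T\bE_*\phi\to0$.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Upper Bounds on the Loss}

Suppose $\beta=0$. Lemma~\ref{lem:dismiss} applies to $F=\bigcup_{a\in A^-}F^0_{a,\eta}$, because $\bP_a(F)\to1$ and $\ln T=o(m)$. So $L^\add$ and $L^\bin$ are at most $e^{-m(\rho(0)-\eta)+o(m)}$. Let $\eta\downarrow0$, and note that $\rho^\bin(0)=\rho(0)$.

Suppose $0<\beta<\infty$. By (\ref{eq:rho}) and (\ref{eq:flagfine}), for each $\eta>0$ and $a\in A^-$ we can choose a flag fine with either one of the following properties:
\[
\text{(i)}\ \ T\bE_*[\phi_{a,s}^2]\le e^{-m(\rho_a(\beta)-\eta)},\qquad\text{(ii)}\ \ T\bE_*\phi_{a,s}\le e^{-m(\tilde\rho_a(\beta)-\eta)}.
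\]
Using (i) for all $a$, Lemma~\ref{lem:additive} gives $L^\add\le Ke^{-m(\rho(\beta)-\eta)}$. For binary contracts, let $\phi'$ be the sum of type (ii) fines over those $a$ with $\tilde\rho_a(\beta)\ge\rho_a(\beta)/2$. Let $\phi''$ be the sum of type (i) fines over the other $a\in A^-$. Lemma~\ref{lem:binary} gives $L^\bin\le e^{-m(\rho^\bin(\beta)-\eta)+o(m)}$.\footnote{If $\beta\le\min_{a\in A^-}\beta_a$, dismissal suffices and no lottery is needed. Apply Lemma~\ref{lem:dismiss} to $\bigcup_aF_{a,s_a}$ and let $J_a(s_a)\uparrow\beta$. By (\ref{eq:flag}), the exponent tends to $\rho(\beta)$.}

Suppose $\beta=\infty$. Apply Lemma~\ref{lem:additive} to $\phi^\lin$, and Lemma~\ref{lem:binary} to $\phi'=0$ and $\phi''=\phi^\lin$. By (\ref{eq:linfine}), $L^\add\le K/T$ and $L^\bin\le K\sqrt{(\ln T)/T}$.

\subsubsection{Lower Bound under General Contracts}\label{app:lower}

Fix $a\in A^-$ and $s\in(0,1]$. For $\varepsilon\in(0,1)$, let $\kappa:=\varepsilon e^{-R_a(s)}\le1/T$. Then $Z:=Z[\kappa\ell_a]\ge-1$. By (\ref{eq:psi}), (\ref{eq:vbe}), and (\ref{eq:moment}),
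\[
\bE\Psi(Z)\le K\bE|Z|^{1+s}\le K\kappa^{1+s}e^{sR_a(s)}=K\varepsilon^s\kappa,
\]
where $K$ does not depend on $\varepsilon$. Choose $\varepsilon$ so that this is at most $\kappa\Delta_a/2$. Then (\ref{eq:dual}) gives
\begin{equation}\label{eq:lower}
L^\SB\ge K^{-1}e^{-R_a(s)}.
\end{equation}
If $\beta<\infty$, take logarithms, divide by $m$, pass to the limit, and optimize over $a$ and $s$. This gives $\limsup-\frac1m\ln L^\SB\le\rho(\beta)$. If $\beta=\infty$, take $s=1$. Since $L^\SB\le L^\add$, the first two formulas of the theorem follow.

\subsubsection{Lower Bound under Binary Contracts}

Fix $a\in A^-$, $s>0$, and $p\ge2$. We claim that the loss $L$ of any binary contract satisfies
\begin{equation}\label{eq:binlower}
L^{1-1/p}\ge K^{-1}\exp\big(-\max\{R_a(s),R_a(1)/2\}\big).
\end{equation}
We may assume that $L$ is below a small constant. Let $v^-\le v^+$ be the utility levels. Always playing $\underline a$ yields at least $v^--c^*+\Delta$, while $\bE U\le L/\lambda$. So $v^-\le c^*-\Delta/2$. By (\ref{eq:identity}), $\bP(v=v^-)\le KL\le\frac12$. Then $B(v^+)\le2L$, so $v^+\le K$.

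It follows that $G:=v^+-v-C$ satisfies $|G|\le K$ and $\bE|G|\le KL$. Since $G+U$ is constant, (\ref{eq:cov}) gives $\bE[G\,Z[\ell_a]]\ge\Delta_a/2$.

Let $M:=K_0e^{R_a(s)}$, and split $Z[\ell_a]=Z'+Z''$, where $Z':=Z[\min\{\ell_a,M\}]$ and $Z'':=Z[(\ell_a-M)^+]$. By (\ref{eq:moment}),
\[
\bE|Z''|\le2TM^{-s}\bE_*[\ell_a^{1+s}]=2K_0^{-s}.
\]
For a large constant $K_0$, we thus have $\bE[GZ']\ge\Delta_a/4$. The increments of $Z'$ are bounded by $M$, and their conditional variances sum to at most $e^{R_a(1)}$. By H\"older's inequality and (\ref{eq:ros}),
\[
\Delta_a/4\le\|G\|_{p/(p-1)}\|Z'\|_p\le KL^{1-1/p}\max\{M,e^{R_a(1)/2}\}.
\]
This proves (\ref{eq:binlower}).

If $\beta<\infty$, pass to the limit in $n$, let $p\to\infty$, and optimize over $s$. This gives
\[
\limsup-\tfrac1m\ln L^\bin\le\max\{\tilde\rho_a(\beta),(D_2(a)+\beta)/2\}.
\]
For $\beta\ge\beta_a$, the right side is $\max\{\tilde\rho_a(\beta),\rho_a(\beta)/2\}$. For $\beta<\beta_a$, the latter maximum equals $\rho_a(\beta)$, which is an upper bound by (\ref{eq:lower}). Now minimize over $a$. If $\beta=\infty$, take $s=2$ in (\ref{eq:binlower}) to get $L^\bin\ge T^{-1/2-o(1)}$. \qed

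\subsection{Proof of Proposition~\ref{prop:linear}}

Applied to $\phi^\lin$, the contract in Lemma~\ref{lem:additive} is linear. So the upper bound follows from (\ref{eq:linfine}).

Suppose the lower bound fails. Then, for some $\eta>0$ and along a subsequence, there are linear contracts with loss $L\le n^{-1-\eta}$. Write $S:=\sum_ib(x_i)$. By (\ref{eq:identity}), the agent ever departs from $a^*$ with probability at most $KTL\le Kn^{-\eta}$. Also, $B(v)\ge K^{-1}\min\{1,(S-w^*)^2\}$. So when all signals are drawn from $\mu_*$,
\begin{equation}\label{eq:conc}
\bE\min\{1,n(S-w^*)^2\}\le Kn^{-\eta}.
\end{equation}

Let $\psi$ be the characteristic function of $b(x)$ under $\mu_*$. For $0\le\theta\le\sqrt n$, (\ref{eq:conc}) gives $|\psi(\theta)|^n\ge\bE\cos(\theta(S-w^*))\ge1-Kn^{-\eta}$. Thus, for independent $x,x'\sim\mu_*$,
\[
\bE[1-\cos(\theta(b(x)-b(x')))]=1-|\psi(\theta)|^2\le Kn^{-1-\eta}.
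\]
Average over $\theta$, use $1-(\sin z)/z\ge K^{-1}\min\{1,z^2\}$, and fix a suitable $x'$. This yields a number $b_0$ such that $f:=\min\{1,\sqrt n|b-b_0|\}$ satisfies $\int f^2d\mu_*\le Kn^{-1-\eta}$.

Likelihood ratios have finite moments of all orders. So for each $a\in A$, H\"older's inequality gives $\sqrt n\int f\,d\mu_a\to0$ and $n\mu_a(f=1)\to0$. Hence $S-nb_0\to0$ in probability under every constant action. By (\ref{eq:conc}), $nb_0\to w^*$. Always playing $\underline a$ therefore yields at least $\Delta-o(1)$. Since $\bE U\le L/\lambda\to0$, this contradicts IC. \qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

We have $\rho^\bin\le\rho$, with equality on $[0,\min_a\beta_a]$. The ratio $\rho^\bin(\beta)/\beta$ decreases strictly and continuously from $\infty$ to $\frac12$, while $\rho(\beta)>\beta$. So $\rho^\bin<\rho$ for large $\beta$.

Suppose $\rho^\bin(\beta)<\rho(\beta)$, and let $a$ attain the minimum in $\rho^\bin(\beta)$. Then $\tilde\rho_a(\beta)<\rho_a(\beta)$, so $\beta>\beta_a$. On $[\beta_a,\infty)$, the function $\rho_a$ has slope $1$. The concave function $\tilde\rho_a\le\rho_a$ agrees with it at $\beta_a$, and so has slope at most $1$ on this interval. Since $\rho$ has slope at least $1$, the strict inequality persists at all larger $\beta$. Thus $\{\rho^\bin=\rho\}$ is an interval $[0,\beta^\bin]$, with $\beta^\bin=\beta_a$ if $A^-=\{a\}$. Part 1 now follows from Theorem~\ref{thm:main}.

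If $\beta<\infty$, then $(\ln n)/m\to\beta<\rho(\beta)$. If $\beta=\infty$, then $\ln n\sim\ln T\sim R$. So part 2 follows from Proposition~\ref{prop:linear}. So does part 3, with $\beta^\lin$ the unique solution of $\rho^\bin(\beta)=\beta$. Finally, $\rho(\beta^\lin)>\beta^\lin=\rho^\bin(\beta^\lin)$ implies $\beta^\lin>\beta^\bin$. \qed

\subsection{Proof of Theorem~\ref{thm:exact} and Remark~\ref{rem:clt}}\label{app:exact}

\subsubsection{The One-Period Problem}

Problem (\ref{eq:sigma}) projects the origin of $L^2(\bP_*)$ onto the polyhedron defined by $\bE_*[b(1-\ell_a)]\ge\Delta_a$ for $a\neq a^*$. This set contains $-b^0(x_1)$, so $0<\sigma_m\le K$. The Kuhn--Tucker conditions give multipliers $\gamma_a\ge0$ with
\[
b_m=\sum_a\gamma_a(1-\ell_a),\qquad\sum_a\gamma_a\Delta_a=\sigma_m^2.
\]
Moreover, every feasible $b$ satisfies
\begin{equation}\label{eq:pyth}
\bE_*[(b-b_m)^2]\le\bE_*[b^2]-\sigma_m^2.
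\end{equation}
The sum $\sum_a\gamma_a$ is bounded in $m$. Indeed, $b_m\ge\frac12\sum_a\gamma_a$ on the event $\{\max_{a\ne a^*}\ell_a\le\frac12\}$, whose $\bP_*$-probability tends to $1$ as $m\to\infty$. Write $V:=\sigma_m^2/T\to0$.

\begin{lem}\label{lem:approx}
Let $\beta>\beta^*$. For each $\eta>0$, there are small fines with $V_\phi\le(1+\eta)V$ for large $n$. If $m\to\infty$, then $\sigma_m^2\sim e^{-mD}\sum_{a\in A_2}\Delta_a^2$.
\end{lem}

\begin{proof}
Suppose $m$ is constant. Let $b^N$ be $b_m$ truncated to $[-N,N]$. As $N\to\infty$, $b^N\to b_m$ in $L^2(\bP_*)$, and hence in each $L^1(\bP_a)$. Take $\phi=(N-b^N)/T+\varepsilon\phi^\lin$, with $\varepsilon$ small and then $N$ large.

Suppose $m\to\infty$. Let $\Sigma:=\sum_{a\in A_2}\Delta_a^2$ and $\ell:=\sum_{a\in A_2}\Delta_a\ell_a$. For distinct $a,a'\in A_2$, the strict Cauchy--Schwarz inequality for one signal gives $\bE_*[\ell_a\ell_{a'}]=o(e^{mD})$. So $\bE_*[\ell^2]\sim\Sigma e^{mD}$. Feasibility of $b_m$ gives $\Sigma\le-\bE_*[b_m\ell]$, and hence $\sigma_m^2\ge(1-o(1))\Sigma e^{-mD}$.

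For $a\in A_2$, we have $\rho_a(\beta^*)=D_2(a)+\beta^*$, so $\beta_a\le\beta^*<\beta$. For $0<\varepsilon<\beta-\beta^*$, set
\[
\phi_a:=\frac{(1+\varepsilon)\Delta_a}{Te^{mD}}\ \ell_a\,\one\{\ell_a\le e^{m(\Lambda_a'(1)+\varepsilon)}\}.
\]
Then $\sup\phi_a\le Ke^{m(\beta_a+\varepsilon)}/T\to0$ and $T\bE_*\phi_a\to0$. Under the product probability measure $e^{-mD}\ell_a\,d\bP_a$, each signal's log-likelihood ratio has mean $\Lambda_a'(1)$. By the law of large numbers, $T\bE_a\phi_a\to(1+\varepsilon)\Delta_a$.

For $a\in A^-\setminus A_2$, the function $\beta'\mapsto\rho_a(\beta')-\beta'$ is at least $D$ at $\beta^*$. It increases strictly until it reaches $D_2(a)>D$, so it exceeds $D$ for all $\beta'>\beta^*$. By (\ref{eq:rho}) and (\ref{eq:flagfine}), there is a flag fine $\phi_a$ with $T^2\bE_*[\phi_a^2]=o(e^{-mD})$.

The sum $\phi:=\sum_{a\in A^-}\phi_a$ defines small fines, with $T^2\bE_*[\phi^2]\le((1+\varepsilon)^2+o(1))\Sigma e^{-mD}$. Since $-T\phi$ is feasible in (\ref{eq:sigma}) and $\varepsilon$ is arbitrary, both claims follow.
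\end{proof}

\subsubsection{The Exact Loss}

Lemmas~\ref{lem:additive} and~\ref{lem:approx} give $L^\add\le(H/2+o(1))V$. For the lower bound, apply Lemma~\ref{lem:dual} with $\kappa_a=H\gamma_a/T$. Then
\[
Z=Z[-Hb_m/T]\ge-K,\qquad\Gamma=HV,\qquad\bE[Z^2]\le H^2V.
\]
We claim that for each $\varepsilon>0$, uniformly over strategies,
\begin{equation}\label{eq:lindeberg}
\bE[Z^2\one\{|Z|>\varepsilon\}]=o(V).
\end{equation}
Take $\phi$ from Lemma~\ref{lem:approx}, and let $Z':=Z[H\phi]$. By (\ref{eq:ros}), $\bE[(Z')^4]=o(V)$. Applying (\ref{eq:pyth}) to $b=-T(\phi-\bE_*\phi)$ gives $\bE[(Z-Z')^2]\le\eta H^2V$. Moreover,
\[
Z^2\one\{|Z|>\varepsilon\}\le16(Z')^4/\varepsilon^2+4(Z-Z')^2.
\]
Since $\eta$ is arbitrary, (\ref{eq:lindeberg}) follows.

By (\ref{eq:lindeberg}), (\ref{eq:psi}), and the expansion of $\Psi$ at $0$, we have $\bE\Psi(Z)\le(H/2+o(1))V$. So (\ref{eq:dual}) gives $L^\SB\ge(H/2-o(1))V$. This proves part 1.

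\subsubsection{The Shape of Optimal Contracts}

If $L=(H/2+o(1))V$, then (\ref{eq:dual}) gives $\bE\Pi=o(V)$. For small $|z|$, the convex function $v\mapsto B(v)+z(v-c^*)$ is minimized at $v(z)=c^*-z/H+o(z)$. Its second derivative is bounded away from $0$ near $c^*$. Also, $|C|\le K\bar d$. So for small $\varepsilon$, on the event $\{|Z|\le\varepsilon\}$,
\[
\Pi\ge K^{-1}\min\{1,(v-v(Z))^2\}+\bar d/2.
\]
By (\ref{eq:lindeberg}), the complement of this event has probability $o(V)$. Hence $\bE\bar d=o(V)$, and the expected number of periods with $a_t\ne a^*$ is $o(TV)=o(1)$.

Since $h$ is Lipschitz near $c^*$, we also get
\[
\bE\big[\min\{1,(w-h(v(Z)))^2\}\one\{|Z|\le\varepsilon\}\big]=o(V).
\]
Now use $h(v(z))=w^*-\lambda z/H+o(z)$ and $\bE[Z^2]\le H^2V$, and let $\varepsilon\downarrow0$. This gives $\bE\min\{1,(w-w^*+\lambda Z/H)^2\}=o(V)$, which is part 2. \qed

\medskip
For Remark~\ref{rem:clt}, part 2 reduces the claim to the sum of $T$ independent copies of $\xi:=b_m/(\sigma_m\sqrt T)$ under $\bP_*$. Here $b_m=\Delta_a(1-\ell_a)/(e^{mD_2(a)}-1)$. For $p$ near $2$,
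\[
T\bE_*|\xi|^p\le K\exp\big(m[\Lambda_a(p-1)-\tfrac p2\Lambda_a(1)]+(1-\tfrac p2)\ln T\big).
\]
If $\beta<\infty$, the exponent divided by $m$ has a limit that vanishes at $p=2$, with derivative $(\hat\beta-\beta)/2$ there. For $\beta<\hat\beta$, take $p$ slightly below $2$ and apply (\ref{eq:vbe}). For $\beta>\hat\beta$, including $\beta=\infty$, take $p$ slightly above $2$ and apply Lyapunov's central limit theorem. \qed

\subsection{Proofs for Section~\ref{sec:discussion}}

\subsubsection{Proof of Proposition~\ref{prop:feedback}}

The upper bounds carry over, because the principal can disclose every batch. For the lower bounds, add messages and private randomizations to the history. Conditional on all that precedes it, $y_t$ still has law $\bP_{a_t}$. So each $Z[f]$ is still a sum of martingale differences. The proofs use only two deviations: always playing $\underline a$, and the one in Lemma~\ref{lem:dual}. Neither requires the agent to see any batch. The density in Lemma~\ref{lem:dual} is unchanged, because the true action affects later messages only through $y_t$. So the proofs apply as written. \qed

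\subsubsection{Proof of Theorem~\ref{thm:discount}}

Let $v_t:=u(w_t)$, $U_t:=v_t-c(a_t)$, and $U:=\sum_t\omega_tU_t$. As in (\ref{eq:identity}),
\[
L=\sum_t\omega_t\bE[B(v_t)+d(a_t)]+\lambda\bE U.
\]
We use $\sum_t\omega_tt=T$ and $\sum_t\omega_tt^2\le2T^2$.

\emph{Upper bound.} Take small fines $\phi$ and a small $\varepsilon>0$. Let $\tau$ be the first $t$ with $|S_t|>\varepsilon$. For $t\le\tau$, recommend $a^*$ and set $v_t=c^*-S_t$. For $t>\tau$, recommend $\underline a$ and set $v_t=c(\underline a)-S_\tau$. These utilities are feasible once $\bar\phi\le\varepsilon$. The agent's expected payoff under any strategy is
\[
\bE\Big[\sum_{t\le\tau}\omega_t\big(\Delta_{a_t}-T(\bE_{a_t}\phi-\bE_*\phi)\big)-\sum_{t>\tau}\omega_t(\Delta-\Delta_{a_t})\Big]\le0,
\]
with equality if he obeys. So IC holds and $\bE U=0$.

Given $\vartheta>0$, for small $\varepsilon$ the period-$t$ term of $L$ is at most $(H/2+\vartheta)tV_\phi/T+K\bP(\tau\le t)$. By (\ref{eq:ros}),
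\[
\bP(\tau\le t)\le K\varepsilon^{-4}\big((tV_\phi/T)^2+\bar\phi^2\,tV_\phi/T\big).
\]
Summing with weights $\omega_t$ gives $L\le(H/2+\vartheta+o(1))V_\phi$, as in Lemma~\ref{lem:additive}. For $\beta>0$, use the small fines constructed above, none of which requires $T$ to be an integer. For $\beta=0$, use $\phi=(2\Delta/T)\sum_{a\in A^-}\one_{F^0_{a,\eta}}$, which defines small fines because $T\to\infty$.

\emph{Lower bound.} Allow any feedback rule and fix $N\ge1$. For $\kappa_a$ and $\Gamma$ as in Lemma~\ref{lem:dual}, let
\[
\xi_j:=\one\{a_j=a^*\}\sum_a\kappa_a(\ell_a(y_j)-1),\qquad Z_t:=\sum_{j\le\min\{t,NT\}}\xi_j.
\]
The deviations in that lemma give $-\bE[U\xi_j]\ge\omega_j\Gamma\,\bP(a_j=a^*)$. For $t<j$, we have $\bE[U_t\xi_j]=0$. Sum over $j\le NT$, and use $-Z_tU_t\le B(v_t)+d(a_t)+\Psi(Z_t)$. This gives
\[
(1+K\Gamma)L\ge(1-\delta^{\lfloor NT\rfloor})\Gamma-\sum_t\omega_t\bE\Psi(Z_t),
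\]
where $\delta^{\lfloor NT\rfloor}\to e^{-N}$. Each $Z_t$ has at most $NT$ terms. So with the multipliers of Appendix~\ref{app:lower}, we have $Z_t\ge-N$, and the same moment bound yields (\ref{eq:lower}).

With the multipliers of Appendix~\ref{app:exact}, we have $Z_t\ge-K$ and $\bE[Z_t^2]\le H^2Vt/T$. Moreover, (\ref{eq:lindeberg}) holds for $Z_t$, uniformly in $t$. Hence $\sum_t\omega_t\bE\Psi(Z_t)\le(H/2+o(1))V$, and $L\ge(\frac12-e^{-N}-o(1))HV$. Let $N\to\infty$. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ben Arous, G., L. Bogachev, and S. Molchanov (2005): ``Limit Theorems for Sums of Random Exponentials,'' \emph{Probability Theory and Related Fields}, 132.
\item Bond, P., and A. Gomes (2009): ``Multitask Principal--Agent Problems: Optimal Contracts, Fragility, and Effort Misallocation,'' \emph{Journal of Economic Theory}, 144.
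\item Carroll, G. (2015): ``Robustness and Linear Contracts,'' \emph{American Economic Review}, 105.
\item Csisz\'ar, I. (1995): ``Generalized Cutoff Rates and R\'enyi's Information Measures,'' \emph{IEEE Transactions on Information Theory}, 41.
\item Dembo, A., and O. Zeitouni (1998): \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer.
\item Edmans, A., and X. Gabaix (2011): ``Tractability in Incentive Contracting,'' \emph{Review of Financial Studies}, 24.
\item Frick, M., R. Iijima, and Y. Ishii (2023): ``Monitoring with Rich Data,'' arXiv:2312.16789.
\item Hall, P., and C. Heyde (1980): \emph{Martingale Limit Theory and Its Application}, Academic Press.
\item Hellwig, M., and K. Schmidt (2002): ``Discrete-Time Approximations of the Holmstr\"om--Milgrom Brownian-Motion Model of Intertemporal Incentive Provision,'' \emph{Econometrica}, 70.
\item Holmstr\"om, B., and P. Milgrom (1987): ``Aggregation and Linearity in the Provision of Intertemporal Incentives,'' \emph{Econometrica}, 55.
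\item H\"orner, J., and S. Takahashi (2016): ``How Fast Do Equilibrium Payoff Sets Converge in Repeated Games?'' \emph{Journal of Economic Theory}, 165.
\item Laux, C. (2001): ``Limited-Liability and Incentive Contracting with Multiple Projects,'' \emph{RAND Journal of Economics}, 32.
\item Liu, S., H. Wang, Z. Ma, and X. Li (2025): ``How Humans Help LLMs: Assessing and Incentivizing Human Preference Annotators,'' arXiv:2502.06387.
\item Radner, R. (1985): ``Repeated Principal-Agent Games with Discounting,'' \emph{Econometrica}, 53.
\item Sadzik, T., and E. Stacchetti (2015): ``Agency Models with Frequent Actions,'' \emph{Econometrica}, 83.
\item Sannikov, Y. (2008): ``A Continuous-Time Version of the Principal--Agent Problem,'' \emph{Review of Economic Studies}, 75.
\item Sugaya, T., and A. Wolitzky (2023): ``Monitoring versus Discounting in Repeated Games,'' \emph{Econometrica}, 91.
\item Sugaya, T., and A. Wolitzky (2025): ``Nonrecursive Dynamic Incentives: A Rate of Convergence Approach,'' \emph{Theoretical Economics}, 20.
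\item von Bahr, B., and C.-G. Esseen (1965): ``Inequalities for the $r$th Absolute Moment of a Sum of Random Variables, $1\le r\le2$,'' \emph{Annals of Mathematical Statistics}, 36.
\end{list}}

\end{document}
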